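\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ONL}{\mathrm{ONL}}

\title[Property A and ONL without bounded geometry]
{Property A and the operator norm localization property for arbitrary metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that property A in the form of Higson and Roe, the metric sparsification property, and the operator norm localization property are equivalent for arbitrary metric spaces. This removes the hypothesis of bounded geometry from a theorem of Sako and answers two questions of Chen, Tessera, Wang, and Yu in their original generality. The theorem holds for operators on vector-valued $L_p$-spaces for every $1<p<\infty$. We also construct a locally finite graph which has these properties but fails Yu's original condition on finite sets.
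\end{abstract}

\maketitle

\section{Introduction}

Several properties in coarse geometry express that a space can be analysed through its uniformly bounded pieces. \textit{Property A}, due to Yu \cite{Yu}, is a weak form of amenability. The \textit{operator norm localization property} (ONL) says that the norm of an operator of finite propagation is detected by vectors with small support. The \textit{metric sparsification property} (MSP) says that a fixed proportion of any finite measure sits on well separated bounded sets. In this paper we show that these three properties coincide, with no assumption on the local geometry of the space.

Chen, Tessera, Wang, and Yu \cite{CTWY} defined ONL and MSP for general metric spaces and proved that MSP implies ONL. They asked for a geometric condition equivalent to ONL (end of their Section 2), and whether MSP is such a condition (end of their Section 4). The following results have been obtained since then.
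\begin{itemize}
\item
For spaces with bounded geometry, Sako \cite[Theorem 4.1]{Sako} proved that property A is equivalent to ONL. He extended this to uniformly locally finite coarse spaces in \cite{SakoCoarse}.
\item
For spaces with bounded geometry, Brodzki, Niblo, \v{S}pakula, Willett, and Wright \cite{BNSWW} proved that property A implies MSP. Together with Sako's theorem, this settles both questions in that class.
\item
For graphs of bounded degree, Elek \cite{Elek} characterized property A by uniform local amenability and by hyperfiniteness. Gartland, Vergara, and Zheng \cite{GVZ} deduced a characterization by random partitions.
\item
MSP implies the $\ell_p$-version of ONL; see Chung and Nowak \cite[Proposition 13]{ChungNowak}.
\end{itemize}

Our main result is Theorem \ref{main}. It states that for every metric space and every $1<p<\infty$, property A, MSP, and ONL on $L_p$ are equivalent. The coefficients may lie in any non-zero Banach space. Moreover, it is enough to assume localization for finite matrices with non-negative entries, with a constant which decays subexponentially in the propagation. For $p\neq2$ we know of no earlier proof that ONL on $L_p$ implies property A, even under bounded geometry.

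Bounded geometry enters both halves of Sako's proof. In one half, the norm of an operator is bounded by a multiple of its largest matrix coefficient. In the other, a positive definite kernel is turned into a family of localized vectors by a result of Tu \cite{Tu}. We use neither step. To pass from ONL to property A, we test localization on reversible Markov operators. For the converse, we apply property A at two different scales: a random partition at the larger scale is smoothed by the probability measures at the smaller scale (Proposition \ref{cores}). This replaces the usual union bound over the points of a ball, and it is the main new step.

Throughout, property A means the condition of Higson and Roe \cite{HigsonRoe}, which agrees with Yu's definition under bounded geometry. The last section shows that this choice is forced. For general spaces Yu's condition implies ONL, but the converse fails for a connected locally finite graph (Theorem \ref{example}). In that section we also remove bounded geometry from the theorem of \v{S}pakula and Zhang \cite{SpakulaZhang} on quasi-local operators, for $1<p<\infty$.

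\section{Preliminaries}

\subsection{Metric spaces, measures, and partitions}
Let $(X,d)$ be a non-empty metric space, and write $N(x,S)$ for the closed ball of radius $S$ about $x$. A family of subsets of $X$ is called \textit{$(R,S)$-sparse} if each member has diameter at most $S$, and $d(y,z)>R$ whenever $y$ and $z$ are taken from different members.

By a \textit{measure} on $X$ we mean a non-zero positive Borel measure which is finite on bounded sets and concentrated on a separable subset. The last requirement only excludes a set-theoretic pathology. It is automatic if $X$ is separable, if the measure is Radon, or if there is no real-valued measurable cardinal less than or equal to $|X|$; see \cite{MS}.

The space $\ell_1(X)$ is formed on the underlying set of $X$. Let $\Prob(X)$ be the set of its non-negative elements of norm $1$. For $\xi\in\Prob(X)$ and $C\subseteq X$, put $\xi(C)=\sum_{u\in C}\xi(u)$.

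Let $\Pi_S$ be the set of partitions of $X$ into sets of diameter at most $S$. For $\pi\in\Pi_S$, the member containing $x$ is denoted by $\pi(x)$. Identifying partitions with equivalence relations, we regard $\Pi_S$ as a closed subset of $\{0,1\}^{X\times X}$. Thus $\Pi_S$ is a compact Hausdorff space, and each set $\{\pi \mid \pi(y)=\pi(z)\}$ is clopen. A \textit{random partition} in $\Pi_S$ is a Radon probability measure $\PP$ on $\Pi_S$. The same framework is used in \cite{GVZ}.

\subsection{Property A}

\begin{definition}[\cite{HigsonRoe}]\label{defA}
The space $X$ has {\rm property A} if for all $R,\epsilon>0$ there are $S>0$ and a family $\{\xi_x\}_{x\in X}\subseteq\Prob(X)$ such that
\begin{itemize}
\item $\|\xi_y-\xi_z\|_1\le\epsilon$ whenever $d(y,z)\le R$,
\item $\supp(\xi_x)\subseteq N(x,S)$ for every $x\in X$.
\end{itemize}
\end{definition}

Taking square roots and squares shows that, for any $X$, this is equivalent to the corresponding condition on unit vectors of $\ell_2(X)$, which is condition (2) of \cite[Proposition 2.4]{Sako}. We give the original definition a separate name.

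\begin{definition}[Definition 2.1 of \cite{Yu}]\label{defYu}
The space $X$ satisfies {\rm Yu's condition} if for all $R,\epsilon>0$ there are $S>0$ and finite sets $A_x\subseteq N(x,S)\times\mathbb{N}$, $x\in X$, such that $|A_y\bigtriangleup A_z|<\epsilon|A_y\cap A_z|$ whenever $d(y,z)\le R$.
\end{definition}

Yu's condition always implies property A: take $\xi_x(u)=|A_x\cap(\{u\}\times\mathbb{N})|/|A_x|$. The converse holds under bounded geometry \cite[Lemma 3.5]{HigsonRoe}.

\subsection{Operator norm localization and metric sparsification}
Let $1\le p<\infty$, let $\cE$ be a non-zero Banach space, and let $\nu$ be a measure on $X$. A bounded operator $a$ on $L_p(X,\nu;\cE)$ has \textit{propagation at most $R$} if $1_Ba1_C=0$ for all Borel sets $B,C$ with $d(B,C)>R$. The support of a vector is its closed essential support.

\begin{definition}
The space $X$ has $\ONL_{p,\cE}$ {\rm with constant} $0<c\le1$ if for every $R>0$ there is $S>0$ with the following property. For every measure $\nu$ and every operator $a$ on $L_p(X,\nu;\cE)$ of propagation at most $R$, some non-zero vector $\zeta$ satisfies
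\[
\diam(\supp(\zeta))\le S,\qquad c\|a\|\|\zeta\|\le\|a\zeta\|.
\]
We say that $X$ has $\ONL_{p,\cE}$ if this holds for some $c$.
\end{definition}

The property ONL of \cite[Definition 2.3]{CTWY} is the case where $p=2$ and $\cE$ is a separable infinite dimensional Hilbert space.

\begin{definition}[Definition 3.1 of \cite{CTWY}]
The space $X$ has {\rm MSP with constant} $0<c\le1$ if for every $R>0$ there is $S>0$ such that every finite measure $\mu$ admits a countable $(R,S)$-sparse family $\{\Omega_i\}$ of Borel sets with $\mu(\bigcup_i\Omega_i)\ge c\mu(X)$. We say that $X$ has {\rm MSP} if this holds for some $c$.
\end{definition}

Countability is no restriction, because a separable set meets only countably many members of a sparse family.

\section{Characterizations of property A}

We first describe property A in terms of finite subsets of $X$. An \textit{$R$-weight} is a pair $(F,w)$, where $F\subseteq X$ is finite and non-empty, and $w\colon F\times F\to[0,\infty)$ is a symmetric function with $w(x,y)=0$ for $d(x,y)>R$. We write
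\[
w(B,C)=\sum_{x\in B,\ y\in C}w(x,y),\qquad m(x)=\sum_{y\in F}w(x,y).
\]
The weights are placed on pairs of points, so the sizes of balls will play no role.

\begin{proposition}\label{char}
For a metric space $X$, the following are equivalent:
\begin{enumerate}
\item\label{cA}
The space $X$ has property A.
\item\label{cF}
For all $R,\epsilon>0$, there is $S>0$ satisfying condition $(\alpha)$: for every $R$-weight $(F,w)$, there is a non-zero function $h\colon F\to[0,\infty)$ such that $\diam(\supp(h))\le S$ and
\[
\sum_{x,y\in F}w(x,y)|h(x)-h(y)|\le\epsilon\sum_{x\in F}m(x)h(x).
\]
\item\label{cP}
For all $R,\epsilon>0$, there are $S>0$ and a random partition $\PP$ in $\Pi_S$ such that $\PP(\pi(y)\ne\pi(z))\le\epsilon$ whenever $d(y,z)\le R$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of $(\ref{cA})\Rightarrow(\ref{cF})$]
Take $S$ and $\{\xi_x\}$ as in Definition \ref{defA}, and let $(F,w)$ be an $R$-weight. For $u\in X$, define $h_u(x)=\xi_x(u)$, $x\in F$. The support of $h_u$ lies in $N(u,S)$. We have
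\[
\sum_{u}\sum_{x,y}w(x,y)|h_u(x)-h_u(y)|
=\sum_{x,y}w(x,y)\|\xi_x-\xi_y\|_1
\le\epsilon\sum_u\sum_x m(x)h_u(x).
\]
These sums are finite and not all $h_u$ vanish. Hence some non-zero $h_u$ satisfies the required inequality, and $(\alpha)$ holds with $2S$.
\end{proof}

The next step removes sets with small boundary one after another and then applies the minimax theorem. This scheme is familiar from \cite{BNSWW}, \cite{Elek}, and \cite{RWZ}.

\begin{proof}[Proof of $(\ref{cF})\Rightarrow(\ref{cP})$]
Let $S$ satisfy $(\alpha)$ for $R$ and $\epsilon$. We claim that for every $R$-weight $(F,w)$, there is a partition $\pi$ of $F$ into sets of diameter at most $S$ with
\begin{equation}\label{cut}
\sum_{\pi(x)\neq\pi(y)}w(x,y)\le\epsilon\,w(F,F).
\end{equation}
We argue by induction on $|F|$. Take $h$ as in $(\alpha)$ and put $C_t=\{x\in F\mid h(x)>t\}$. The inequality in $(\alpha)$ reads
\[
\int_0^{\max h}2w(C_t,F\setminus C_t)\,dt\le\epsilon\int_0^{\max h}w(C_t,F)\,dt.
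\]
So there is a non-empty set $C=C_t$ with $\diam(C)\le S$ and $2w(C,F\setminus C)\le\epsilon w(C,F)$. If $C=F$, we are done. Otherwise, apply the induction hypothesis to the restriction of $w$ to $F\setminus C$, and add $C$ to the resulting partition. The left side of \eqref{cut} is then at most
\[
\epsilon\, w(C,F)+\epsilon\, w(F\setminus C,F\setminus C)\le\epsilon\, w(F,F).
\]
This proves the claim.

Fix $F$ and consider the following finite game. One player chooses $(y,z)\in F\times F$ with $d(y,z)\le R$. The other chooses a partition of $F$ into sets of diameter at most $S$, and pays $1$ if it separates $y$ from $z$. A mixed strategy of the first player can be symmetrized without changing the payoff, and it then becomes an $R$-weight of total mass $1$. By \eqref{cut} and the minimax theorem, the second player has a mixed strategy which separates each such pair with probability at most $\epsilon$.

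Extend the partitions of $F$ to $X$ by singletons. This gives a finitely supported probability measure $\PP_F$ on $\Pi_S$. Let $\PP$ be a weak$^*$ cluster point in $C(\Pi_S)^*$ of the net $\{\PP_F\}_F$, directed by inclusion. Since the sets $\{\pi\mid\pi(y)\ne\pi(z)\}$ are clopen, $\PP$ satisfies (\ref{cP}).
\end{proof}

\begin{proof}[Proof of $(\ref{cP})\Rightarrow(\ref{cA})$]
Take $S$ and $\PP$ as in (\ref{cP}), and well-order $X$ as $\{u_\gamma\mid\gamma<\lambda\}$. For $x\in X$ and $\gamma\le\lambda$, the set
\[
U_\gamma(x)=\{\pi\in\Pi_S\mid u_{\gamma'}\in\pi(x)\text{ for some }\gamma'<\gamma\}
\]
is open. The Borel set $B_\gamma(x)=U_{\gamma+1}(x)\setminus U_\gamma(x)$ is the event that $u_\gamma$ is the first element of $\pi(x)$. Define $\xi_x(u_\gamma)=\PP(B_\gamma(x))$. This function is supported in $N(x,S)$.

If $\gamma$ is a limit ordinal, every compact subset of $U_\gamma(x)$ lies in $U_{\gamma'}(x)$ for some $\gamma'<\gamma$. By inner regularity, $\PP(U_\gamma(x))=\sup_{\gamma'<\gamma}\PP(U_{\gamma'}(x))$. Transfinite induction now gives $\PP(U_\gamma(x))=\sum_{\gamma'<\gamma}\xi_x(u_{\gamma'})$ for all $\gamma\le\lambda$. Since $U_\lambda(x)=\Pi_S$, we get $\xi_x\in\Prob(X)$.

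For $y,z\in X$, the sets $B_\gamma(y)\setminus B_\gamma(z)$, $\gamma<\lambda$, are disjoint subsets of $\{\pi\mid\pi(y)\ne\pi(z)\}$. The same holds with $y$ and $z$ exchanged. Therefore
\begin{equation}\label{var}
\|\xi_y-\xi_z\|_1\le\sum_{\gamma<\lambda}\PP(B_\gamma(y)\bigtriangleup B_\gamma(z))\le2\,\PP(\pi(y)\ne\pi(z)).
\end{equation}
Hence $X$ has property A.
\end{proof}

In condition (\ref{cP}), each pair of nearby points is unlikely to be separated. However, a point with many neighbours may be separated from at least one of them with probability $1$. So we cannot obtain a large sparse family by deleting the boundaries of the members of $\pi$. Instead we keep the points which lie well inside their member \textit{on average}.

\begin{proposition}\label{cores}
Suppose that $X$ has property A. For all $R,\epsilon>0$, there are $S>0$, a random partition $\PP$ in $\Pi_S$, and an assignment of a subset $C^\circ\subseteq C$ to each $C\subseteq X$, with the following properties:
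\begin{itemize}
\item
for every $\pi\in\Pi_S$, the family $\{C^\circ\}_{C\in\pi}$ is $(R,S)$-sparse,
\item
writing $\Omega(\pi)=\bigcup_{C\in\pi}C^\circ$, for every $x\in X$ the set $\{\pi\mid x\in\Omega(\pi)\}$ is open and has probability at least $1-\epsilon$.
\end{itemize}
\end{proposition}

\begin{proof}
By Definition \ref{defA}, there are $T>0$ and $\{\xi_x\}\subseteq\Prob(X)$ such that
\[
\supp(\xi_x)\subseteq N(x,T),\qquad \|\xi_y-\xi_z\|_1\le1\quad(d(y,z)\le R).
\]
Now apply Proposition \ref{char} (\ref{cP}) at the scale $T$. We obtain $S>0$ and a random partition $\PP$ in $\Pi_S$ such that
\[
\PP(\pi(x)\ne\pi(u))\le\epsilon/4\quad(d(x,u)\le T).
\]
Define
\[
C^\circ=\{x\in C\mid\xi_x(C)>3/4\}.
\]

Let $C,C'$ be different members of a partition $\pi\in\Pi_S$, and let $y\in C^\circ$, $z\in(C')^\circ$. Then $\xi_z(C)<1/4$ and $\xi_y(C')<1/4$, so
\[
\|\xi_y-\xi_z\|_1\ge\bigl(\xi_y(C)-\xi_z(C)\bigr)+\bigl(\xi_z(C')-\xi_y(C')\bigr)>1.
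\]
It follows that $d(y,z)>R$. This proves the first property.

For $x\in X$, consider the function
\[
g_x(\pi)=1-\xi_x(\pi(x))=\sum_{u\in N(x,T)}\xi_x(u)\,1_{\{\pi(u)\ne\pi(x)\}}.
\]
The series converges uniformly, so $g_x$ is continuous on $\Pi_S$, and $\int g_x\,d\PP\le\epsilon/4$. The point $x$ belongs to $\Omega(\pi)$ exactly when $g_x(\pi)<1/4$. Markov's inequality gives the second property.
\end{proof}

\begin{remark}
The proof is quantitative. Suppose that for each $\Delta>0$ there is a random partition in $\Pi_\Delta$ which separates $y$ from $z$ with probability at most $\sigma d(y,z)/\Delta$. By \eqref{var} we may take $T=2\sigma R$, and then $S=8\sigma^2R/\epsilon$. In the language of metric embeddings, separating partitions give padded ones with a quadratic loss. Some loss is unavoidable, as Euclidean spaces of large dimension show; see \cite{KP} and \cite{Naor}.
\end{remark}

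\section{Main theorem}

A matrix $a=[a_{y,z}]_{y,z\in F}$ indexed by a finite set $F\subseteq X$ has propagation at most $R$ if $a_{y,z}=0$ for $d(y,z)>R$. Below, $\|a\|$ is its operator norm on $\ell_p(F)$.

\begin{theorem}\label{main}
Let $X$ be any metric space, let $1<p<\infty$, and let $\cE$ be a non-zero Banach space. The following are equivalent:
\begin{enumerate}
\item\label{mA}
The space $X$ has property A.
\item\label{mMall}
The space $X$ has MSP with every constant $0<c<1$.
\item\label{mM}
The space $X$ has MSP.
\item\label{mOall}
The space $X$ has $\ONL_{p,\cE}$ with every constant $0<c<1$.
\item\label{mO}
The space $X$ has $\ONL_{p,\cE}$.
\item\label{mW}
For all $R>0$ and $0<c<1$, there are an integer $n\ge1$ and $S>0$ satisfying condition $(\beta)$: for every non-empty finite $F\subseteq X$ and every matrix $a$ on $F$ with non-negative entries and propagation at most $nR$, there is a non-zero $f\in\ell_p(F)$ such that
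\[
\diam(\supp(f))\le S,\qquad c^n\|a\|\|f\|\le\|af\|.
\]
\end{enumerate}
In particular, property A, MSP, and ONL are equivalent for all metric spaces.
\end{theorem}

The implications $(\ref{mMall})\Rightarrow(\ref{mM})$ and $(\ref{mOall})\Rightarrow(\ref{mO})$ are trivial. Before proving the others, we record the one consequence of $p>1$ that we need.

\begin{lemma}\label{convex}
For $1<p<\infty$ and $\delta>0$, there is $K>0$ such that for all $s,t\ge0$,
\[
|s^p-t^p|\le\delta\,\frac{s^p+t^p}{2}+K\left(\frac{s^p+t^p}{2}-\Bigl(\frac{s+t}{2}\Bigr)^p\right).
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume $s^p+t^p=2$. By strict convexity, the expression multiplying $K$ is non-negative and vanishes only at $s=t$. So it is bounded below by some $\theta>0$ on the compact set where $|s^p-t^p|\ge\delta$. Since $|s^p-t^p|\le2$, the constant $K=2/\theta$ works.
\end{proof}

\begin{proof}[Proof of $(\ref{mA})\Rightarrow(\ref{mMall})$]
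Given $R$ and $c$, apply Proposition \ref{cores} with $R+2$ and $\epsilon=1-c$. Let $\mu$ be a finite measure, and let $x_1,x_2,\dots$ be dense in a separable set on which $\mu$ is concentrated. The Borel sets
\[
Y_k=N(x_k,1)\setminus\bigcup_{l<k}N(x_l,1)
\]
are disjoint, and their union has full measure. We have
\[
\int\sum_k\mu(Y_k)\,1_{\{x_k\in\Omega(\pi)\}}\,d\PP(\pi)\ge c\mu(X).
\]
Fix a partition $\pi$ at which the integrand is at least $c\mu(X)$. For $C\in\pi$, let $\Omega_C$ be the union of the sets $Y_k$ with $x_k\in C^\circ$. The non-empty sets $\Omega_C$ form a countable $(R,S+2)$-sparse family of Borel sets, and their union has measure at least $c\mu(X)$.
\end{proof}

The next argument is that of \cite[Proposition 4.1]{CTWY}; see also \cite[Proposition 13]{ChungNowak}. We include it for completeness.

\begin{proof}[Proof of $(\ref{mMall})\Rightarrow(\ref{mOall})$ and $(\ref{mM})\Rightarrow(\ref{mO})$]
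We show that MSP with constant $c$ implies $\ONL_{p,\cE}$ with any constant $0<c'<c^{1/p}$. Given $R$, let $S$ be provided by MSP for $3R$. Let $a$ be a non-zero operator on $L_p(X,\nu;\cE)$ of propagation at most $R$. Choose a unit vector $\zeta$ with $c^{1/p}\|a\zeta\|>c'\|a\|$. For the finite measure $d\mu(x)=\|(a\zeta)(x)\|^p\,d\nu(x)$, take a countable $(3R,S)$-sparse family $\{\Omega_i\}$ of non-empty Borel sets with $\mu(\bigcup_i\Omega_i)\ge c\mu(X)$.

The closed sets $V_i=\{x\mid d(x,\Omega_i)\le R\}$ are disjoint and have diameter at most $S+2R$. Put $\zeta_i=1_{V_i}\zeta$. The complement of $V_i$ is the increasing union of the sets $\{x\mid d(x,\Omega_i)\ge R+1/k\}$, $k\ge1$. Hence $1_{\Omega_i}a\zeta=1_{\Omega_i}a\zeta_i$, and
\[
\sum_i\|a\zeta_i\|^p\ge\sum_i\mu(\Omega_i)\ge c\|a\zeta\|^p>(c'\|a\|)^p\ge(c'\|a\|)^p\sum_i\|\zeta_i\|^p.
\]
So $\|a\zeta_i\|>c'\|a\|\|\zeta_i\|$ for some $i$. This vector $\zeta_i$ is non-zero and is supported in $V_i$.
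\end{proof}

\begin{proof}[Proof of $(\ref{mO})\Rightarrow(\ref{mW})$]
Suppose that $X$ has $\ONL_{p,\cE}$ with constant $c_0$. Given $R$ and $c$, choose $n$ with $c^n\le c_0$, and let $S$ correspond to propagation $nR$. Let $F$ and $a$ be as in $(\beta)$, and let $\nu$ be the counting measure of $F$. The operator $a\otimes1$ on $L_p(X,\nu;\cE)=\ell_p(F;\cE)$ has propagation at most $nR$ and norm at least $\|a\|$. So there is $\zeta\ne0$ with $\diam(\supp(\zeta))\le S$ and $c_0\|a\|\|\zeta\|\le\|(a\otimes1)\zeta\|$. Put $f(x)=\|\zeta(x)\|$. Since the entries of $a$ are non-negative, $\|((a\otimes1)\zeta)(x)\|\le(af)(x)$ for every $x$. Thus $c^n\|a\|\|f\|\le\|af\|$.
\end{proof}

In the remaining implication we improve the constant by passing to a power of an operator, as in the proof of \cite[Proposition 3.1]{Sako}. Markov operators are suitable for every $p$, since all their powers have norm $1$.

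\begin{proof}[Proof of $(\ref{mW})\Rightarrow(\ref{mA})$]
We verify condition (\ref{cF}) of Proposition \ref{char}. Fix $R,\epsilon>0$. Let $K$ be given by Lemma \ref{convex} for $\delta=\epsilon/2$, and choose $0<c<1$ with $K(1-c^p)\le\epsilon/2$. Let $n$ and $S$ satisfy $(\beta)$ for $R$ and $c$. We show that $(\alpha)$ holds with $S+2nR$.

Let $(F,w)$ be an $R$-weight. If $m(x)=0$ for some $x$, the indicator function of $\{x\}$ satisfies $(\alpha)$. So assume $m>0$, and work in $\ell_p(F,m)$, where $\|f\|^p=\sum_xm(x)|f(x)|^p$. Define
\[
(Qf)(x)=\sum_{y\in F}\frac{w(x,y)}{m(x)}\cdot\frac{f(x)+f(y)}{2}.
\]
For $f\ge0$, Jensen's inequality and the symmetry of $w$ give
\begin{equation}\label{jensen}
\|Qf\|^p\le\sum_{x,y}w(x,y)\Bigl(\frac{f(x)+f(y)}{2}\Bigr)^p
\le\sum_{x,y}w(x,y)\frac{f(x)^p+f(y)^p}{2}=\|f\|^p.
\end{equation}
Since $Q$ has non-negative entries and fixes the constant functions, we get $\|Q^n\|=1$.

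The isometry $f\mapsto m^{1/p}f$ onto $\ell_p(F)$ preserves supports. It carries $Q^n$ to a matrix with non-negative entries and propagation at most $nR$. By $(\beta)$, there is $f\ne0$ with $\diam(\supp(f))\le S$ and $c^n\|f\|\le\|Q^nf\|$. Replacing $f$ by $|f|$, we may assume $f\ge0$. The vectors $f,Qf,\dots,Q^nf$ are non-zero, and the product of the $n$ ratios $\|Q^{j+1}f\|/\|Q^jf\|$ is at least $c^n$. Hence for some $0\le j<n$, the function $g=Q^jf\ge0$ satisfies
\[
\|Qg\|\ge c\|g\|,\qquad\diam(\supp(g))\le S+2nR.
\]

Put $h=g^p$. Apply Lemma \ref{convex} to $s=g(x)$ and $t=g(y)$, multiply by $w(x,y)$, and sum. By \eqref{jensen} we obtain
\[
\sum_{x,y}w(x,y)|h(x)-h(y)|
\le\frac{\epsilon}{2}\|g\|^p+K\bigl(\|g\|^p-\|Qg\|^p\bigr)
\le\epsilon\|g\|^p=\epsilon\sum_xm(x)h(x).
\]
This is $(\alpha)$. The proof of Theorem \ref{main} is complete.
\end{proof}

\begin{remark}
The theorem fails for $p=1$. Indeed, split a vector which almost attains the norm of $a$ along sets $Y_k$ as in the proof of $(\ref{mA})\Rightarrow(\ref{mMall})$. The triangle inequality shows that every space has $\ONL_{1,\cE}$.

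Also, in (\ref{mW}) we cannot ask only for some $c$ depending on $R$. In a connected graph of degree at most $D$, the Schur test gives $\|a\|\le(D+1)^{nR}\max_z\|a\delta_z\|$ for propagation at most $nR$. So $(\beta)$ holds with $c=(D+1)^{-R}$ for all $n$, and this includes graphs without property A.
\end{remark}

\begin{remark}
For operators on $\ell_p(X;\cE)$ and measures in $\ell_1(X)$, the sets $Y_k$ can be replaced by points, and the arguments above use only the coarse structure. One may replace $R$, $S$, $T$ by symmetric entourages containing the diagonal, and sums of distances by compositions of entourages. This discrete form of Theorem \ref{main} therefore holds for all coarse spaces, without the uniform local finiteness assumed in \cite{SakoCoarse}.
\end{remark}

\section{Quasi-local operators and Yu's condition}

\subsection{Quasi-local operators}
In this subsection $X$ is regarded as a discrete set, and $\ell_p(X;\cE)$ is formed accordingly. An operator $a$ on this space is \textit{quasi-local} if for every $\theta>0$ there is $R>0$ such that $\|1_Ba1_C\|\le\theta$ for all $B,C\subseteq X$ with $d(B,C)\ge R$.

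Quasi-local operators are known to be norm limits of operators of finite propagation for spaces of straight finite decomposition complexity \cite{SpakulaTikuisis}, and for spaces with property A and bounded geometry \cite{SpakulaZhang}; see also \cite{Ozawa}. Under bounded geometry, a converse for Roe algebras was recently proved in \cite{FLZ}. Proposition \ref{cores} lets us drop bounded geometry from the approximation theorem. As in \cite{SpakulaTikuisis}, the approximation is by block diagonal cut-downs.

\begin{theorem}\label{ql}
Let $X$ be a metric space with property A, let $1<p<\infty$, and let $\cE$ be a Banach space. For all $R,\epsilon>0$, there is $S>0$ with the following property. If a bounded operator $a$ on $\ell_p(X;\cE)$ satisfies $\|1_Ba1_C\|\le\theta$ whenever $d(B,C)\ge R$, then some operator $b$ of propagation at most $S$ satisfies
\[
\|a-b\|\le4\theta+\epsilon\|a\|.
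\]
In particular, every quasi-local operator is a norm limit of operators of finite propagation.
\end{theorem}

\begin{proof}
Let $q$ be the conjugate exponent of $p$, and choose $\delta>0$ with $\delta^{1/p}+\delta^{1/q}\le\epsilon$. Apply Proposition \ref{cores} with $R$ and $\delta$. For $\pi\in\Pi_S$, the block diagonal operator $a_\pi=\sum_{C\in\pi}1_{C^\circ}a1_{C^\circ}$ has norm at most $\|a\|$. Let $k(y,z)$ be the probability of the open event that $\pi(y)=\pi(z)$ and $y,z\in\Omega(\pi)$. It vanishes for $d(y,z)>S$.

Let $\zeta\in\ell_p(X;\cE)$ and $\eta\in\ell_q(X;\cE^*)$ be finitely supported unit vectors. In terms of the matrix coefficients $a_{y,z}\in\mathbb{B}(\cE)$, we have
\[
\int\langle a_\pi\zeta,\eta\rangle\,d\PP(\pi)=\sum_{y,z}k(y,z)\langle a_{y,z}\zeta(z),\eta(y)\rangle.
\]
The left side has modulus at most $\|a\|$. Hence $b=[k(y,z)a_{y,z}]_{y,z\in X}$ is a bounded operator, and its propagation is at most $S$.

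Fix $\pi$ and write $\Omega=\Omega(\pi)$. Only finitely many of the sets $C^\circ$, $C\in\pi$, meet the supports of $\zeta$ and $\eta$. Distribute them between two groups by independent fair coin tosses, and let $B$ and $B'$ be the unions of the two groups. Then $\langle(1_\Omega a1_\Omega-a_\pi)\zeta,\eta\rangle$ is $4$ times the average of $\langle1_Ba1_{B'}\zeta,\eta\rangle$. Since $d(B,B')\ge R$, its modulus is at most $4\theta$. Therefore
\[
|\langle(a-a_\pi)\zeta,\eta\rangle|\le4\theta+\|a\|\bigl(\|1_{X\setminus\Omega}\zeta\|_p+\|1_{X\setminus\Omega}\eta\|_q\bigr).
\]
We have $\int\|1_{X\setminus\Omega(\pi)}\zeta\|_p^p\,d\PP\le\delta$, and likewise for $\eta$ with exponent $q$. Integrating and using Jensen's inequality, we get $|\langle(a-b)\zeta,\eta\rangle|\le4\theta+\epsilon\|a\|$.
\end{proof}

\subsection{Yu's condition}
By Theorem \ref{main}, Yu's condition implies MSP and ONL for every metric space. We now show that the converse fails.

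\begin{theorem}\label{example}
There is a connected locally finite graph whose vertex set, with the graph metric, has property A, MSP, and ONL, but does not satisfy Yu's condition.
\end{theorem}

We use Lebesgue's covering theorem \cite[Chapter IV]{HW}: if the cube $[0,L]^D$ is covered by finitely many closed sets, none of which meets two opposite faces, then some point lies in at least $D+1$ of them. The graph consists of finite pieces attached to a ray. Each piece is a truncated variant of the combinatorial horoball of Groves and Manning \cite{GM}.

\begin{proof}
For $m\ge1$, put $D_m=32^m$, $L_m=D_m^{\,m}$, and $\Lambda_m=\{0,1,\dots,L_m\}^{D_m}$. The vertex set $X$ consists of points $o_0,o_1,o_2,\dots$ and of the triples $(m,x,k)$ with $m\ge1$, $x\in\Lambda_m$, and $0\le k<m$. We call $k$ the level. Define $\tau\colon X\to X$ by
\[
\tau(o_m)=o_{m+1},\qquad
\tau(m,x,k)=
\begin{cases}
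(m,x,k+1)&(k<m-1),\\
o_m&(k=m-1).
\end{cases}
\]
Join each $v$ to $\tau(v)$ by a vertical edge. Join $(m,x,k)$ to $(m,y,k)$ by a horizontal edge when $0<\|x-y\|_\infty\le D_m^{\,k}$. The graph is connected and locally finite.

We first prove property A by averaging along $\tau$, as one does for trees. For $v=o_m$, let $\eta_v=\delta_v$. For $v=(m,x,k)$, let $\eta_v$ be the image of the uniform probability measure on the cube $x+\{0,\dots,D_m^{\,k}-1\}^{D_m}$ under the map
\[
y\longmapsto\bigl(m,(\min\{y_i,L_m\})_i,k\bigr).
\]
Then $\supp(\eta_v)\subseteq N(v,1)$. For $n\ge1$, define
\[
\xi_v=\frac1n\sum_{j=1}^n\eta_{\tau^j(v)}\in\Prob(X).
\]
Its support lies in $N(v,n+1)$, and $\|\xi_v-\xi_{\tau(v)}\|_1\le2/n$.

Let $v=(m,x,k)$ and $v'=(m,y,k)$ be adjacent, and let $j\ge1$. If $k+j\ge m$, then $\tau^j(v)=\tau^j(v')$. Otherwise, $\eta_{\tau^j(v)}$ and $\eta_{\tau^j(v')}$ come from two cubes of side $D_m^{\,k+j}$, which differ by a shift of at most $D_m^{\,k}$ in each of the $D_m$ coordinates. In both cases,
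\[
\|\eta_{\tau^j(v)}-\eta_{\tau^j(v')}\|_1\le2D_m^{\,1-j}\le2^{2-j}.
\]
Summing over $j$ gives $\|\xi_v-\xi_{v'}\|_1\le4/n$. Hence $\|\xi_v-\xi_{v'}\|_1\le4d(v,v')/n$ for all vertices $v,v'$. So $X$ has property A, and it has MSP and ONL by Theorem \ref{main}.

Now suppose that $S$ and $\{A_v\}$ satisfy Definition \ref{defYu} for $R=\epsilon=1$. If $d(v,v')\le1$, then $A_v\cap A_{v'}\ne\emptyset$ and $|A_{v'}|\le2|A_v|$. Fix $m>2S$, and write $D=D_m$, $L=L_m$, and $B_x=A_{(m,x,0)}$ for $x\in\Lambda_m$. These sets have the following properties.
\begin{itemize}
\item
We have $|B_x|\le M$, where $M=4^m|A_{o_0}|$. Indeed, $d((m,x,0),o_0)\le2m$.
\item
If $\|x-y\|_\infty\le1$, then $B_x\cap B_y\ne\emptyset$.
\item
If $\|x-y\|_\infty=L$, then $B_x\cap B_y=\emptyset$. Indeed, a path with fewer than $m$ edges starting at $(m,x,0)$ does not reach $o_m$, and its $i$-th edge moves the $\Lambda_m$-coordinate by at most $D^{i-1}$. The total displacement is less than $D^m=L$. So the distance from $(m,x,0)$ to $(m,y,0)$ is at least $m>2S$.
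\end{itemize}

For $u$ in the finite set $\bigcup_xB_x$ and $t\in[0,L]^D$, define
\[
f_u(t)=\operatorname{vol}\{s\in[0,1)^D\mid u\in B_{\lfloor t+s\rfloor}\},
\]
where the integer part is taken in each coordinate. This is the volume of the intersection of $t+[0,1)^D$ with a fixed union of unit cubes, so $f_u$ is continuous. Since $\|\lfloor t+s\rfloor-\lfloor t\rfloor\|_\infty\le1$, the first two properties give
\[
\sum_uf_u(t)\le M,\qquad\sum_{u\in B_{\lfloor t\rfloor}}f_u(t)\ge1.
\]
It follows that the closed sets $Z_u=\{t\mid f_u(t)\ge1/M\}$ cover $[0,L]^D$, and that each point lies in at most $M^2$ of them.

If $t_i\in\{0,L\}$, then $\lfloor t_i+s_i\rfloor=t_i$ for all $s_i\in[0,1)$. So by the third property, no $Z_u$ meets two opposite faces. Lebesgue's theorem yields
\[
32^m+1=D+1\le M^2=16^m|A_{o_0}|^2.
\]
This is false for large $m$. Hence $X$ does not satisfy Yu's condition.
\end{proof}

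Under bounded geometry, \cite[Proposition 2.4]{Sako} lists three equivalent conditions: Yu's condition, the condition on unit vectors, and a condition on positive definite kernels. For general spaces, we have shown that the second is equivalent to ONL and that the first is strictly stronger. We do not know whether the third implies the second.

\end{document}
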